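\documentclass[12pt,centertags]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4}
\numberwithin{equation}{section}
\newcommand{\bR}{\mathbb R}\newcommand{\bC}{\mathbb C}\newcommand{\bZ}{\mathbb Z}
\newcommand{\bN}{\mathbb N}\newcommand{\bB}{\mathbb B}
\newcommand{\cL}{\mathscr L}\newcommand{\cC}{\mathscr C}\newcommand{\cW}{\mathscr W}
\newcommand{\mO}{\mathcal O}\newcommand{\mP}{\mathcal P}\newcommand{\mH}{\mathcal H}
\newcommand{\mN}{\mathcal N}\newcommand{\mT}{\mathcal T}
\newcommand{\var}{\varepsilon}\newcommand{\wi}{\widetilde}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\ad}{ad}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title[Analytic and Gevrey generalized Bergman kernels]{Generalized Bergman kernels on analytic and Gevrey symplectic manifolds}
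\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the renormalized Bochner-Laplacian on the $p$-th power of a prequantum line bundle over a compact symplectic manifold. For real-analytic data we prove that its generalized Bergman kernel equals, up to $O(e^{-cp})$, the $p$-th power of an analytic section times a classical analytic symbol. No integrability is assumed. For data of Gevrey class $s\ge1$ we show that the $r$-th coefficient and the $r$-th remainder in the expansion of Ma and Marinescu grow at most like $C^r r!^{2s-1}$, and we determine the off-diagonal decay. An explicit example shows that these estimates are sharp for every $s$.
\end{abstract}

\maketitle
\setcounter{section}{-1}
\section{Introduction}

The Bergman kernel of the powers $L^p$ of a positive holomorphic line bundle has an asymptotic expansion in $1/p$ \cite{Ti,Ca,Ze}, whose accuracy is governed by the regularity of the metric. For analytic metrics, Rouby, Sj\"ostrand and V\~u Ng\d{o}c \cite{RSV} and Deleporte \cite{De} proved that it holds in a fixed neighborhood of the diagonal with an error $O(e^{-cp})$; see also \cite{Ch21,DHS,HX19}. The Gevrey case is due to Xiong and Xu \cite{XX}. Off-diagonal bounds adapted to the regularity were obtained by Christ \cite{Chr13a} and by Hezari and Xu \cite{HX18}. All these works use the complex structure.

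On a symplectic manifold, following Guillemin and Uribe \cite{GU}, one replaces holomorphic sections by the low-lying eigensections of a renormalized Bochner-Laplacian. Ma and Marinescu \cite{MM08} expanded the kernel of the corresponding projection on and near the diagonal; see also \cite{BU,DLM,Ch24}. Their expansion was extended away from the diagonal in \cite{LMM,Kor}, and Kordyukov, Ma and Marinescu \cite{KMM} proved the bound $Cp^ne^{-c\sqrt p\,d(x,y)}$. These results do not control the dependence on the order of the expansion. To our knowledge, no expansion with an exponentially small error was known in this setting. We obtain one here, together with the sharp estimates in each Gevrey class.

Let $(X,\omega)$ be a compact connected symplectic manifold of dimension $2n$. Let $(L,h^L,\nabla^L)$ be a Hermitian line bundle with Hermitian connection whose curvature satisfies $\frac{\sqrt{-1}}{2\pi}R^L=\omega$. Let $(E,h^E,\nabla^E)$ be a Hermitian vector bundle with Hermitian connection, $\Phi$ a Hermitian section of $\End(E)$, and $g^{TX}$ any Riemannian metric, with distance $d$. Define $\mathbf J$ by $\omega=g^{TX}(\mathbf J\cdot,\cdot)$ and put $J=\mathbf J(-\mathbf J^2)^{-1/2}$. Write the eigenvalues of $2\pi\mathbf J$ as $\pm\sqrt{-1}a_j$, with $0<a_1\le\dots\le a_n$, and set $\tau=\sum_ja_j$ and $\mu_0=\min_Xa_1$. The renormalized Bochner-Laplacian is
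\[
\Delta_{p,\Phi}=(\nabla^{L^p\otimes E})^*\nabla^{L^p\otimes E}-p\tau+\Phi .
\]
By \cite[Cor.~1.2]{MM02}, there is $C_L>0$ such that
\begin{equation}\label{gap}
\Spec\Delta_{p,\Phi}\subset[-C_L,C_L]\cup[2p\mu_0-C_L,+\infty[\,.
\end{equation}
Moreover, for large $p$ the dimension $d_p$ of the spectral space $\mH_p$ of $[-C_L,C_L]$ is the Riemann-Roch number of $L^p\otimes E$, so $d_p=O(p^n)$.

For $q\in\bN$, the \emph{generalized Bergman kernel} $P_{q,p}(x,y)$ is the kernel of $(\Delta_{p,\Phi})^qP_{\mH_p}$ with respect to the Riemannian volume $dv_X$, where $P_{\mH_p}$ is the orthogonal projection onto $\mH_p$. Put $B_{q,p}(x)=P_{q,p}(x,x)$. By \cite[Theorem 0.1]{MM08}, there are smooth sections $b_{q,r}$ of $\End(E)$, with $b_{0,0}=(\det\mathbf J)^{1/2}\Id$, such that for all $N$ and $l$,
\begin{equation}\label{MM}
\Big|p^{-n}B_{q,p}-\sum_{r<N}b_{q,r}p^{-r}\Big|_{\cC^l}\le C_{N,l}\,p^{-N}.
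\end{equation}

For $s\ge1$, a function is of class $G^s$ if locally $|\partial^\alpha f|\le C^{|\alpha|+1}\alpha!^s$. Thus $G^1$ is the analytic class. We say that the data are $G^s$ if $X$, $L$, $E$, their metrics, their connections and $\Phi$ are $G^s$. The $\cC^l$-norms are computed in a fixed finite $G^s$ atlas with $G^s$ frames of $E$. Throughout, $q$ is fixed and constants may depend on it.

\begin{thm}\label{t1}
Let the data be $G^s$. There are constants $C$, $C_l$ such that for all $r,l,N\in\bN$ and $p\ge1$,
\begin{gather}
|b_{q,r}|_{\cC^l}\le C^{r+l+1}\,r!^{2s-1}\,l!^s,\label{coef}\\
\Big|p^{-n}B_{q,p}-\sum_{r<N}b_{q,r}p^{-r}\Big|_{\cC^l}\le C_l^{N+1}N!^{2s-1}p^{-N}.\label{rem}
\end{gather}
In particular, truncation at $N=[\var p^{1/(2s-1)}]$, with $\var>0$ small, leaves an error $O(\exp(-cp^{1/(2s-1)}))$.
\end{thm}

\begin{thm}\label{t2}
{\rm(i)} If the data are $G^s$, there are $C,c>0$ such that for all $x,y\in X$ and $p\ge1$,
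\begin{equation}\label{off}
|P_{q,p}(x,y)|\le Cp^n\exp\Big(-c\min\big\{p\,d(x,y)^2,\ p^{\frac s{2s-1}}d(x,y)\big\}\Big).
\end{equation}
For analytic data this gives $|P_{q,p}(x,y)|\le Cp^ne^{-cp\,d(x,y)^2}$.

{\rm(ii)} If the data are only smooth, then for each $\Lambda>0$ there is $C>0$ such that
$|P_{q,p}(x,y)|\le C\exp(-\Lambda\sqrt{p\log p}\;d(x,y))$ whenever $p\ge2$ and $d(x,y)\ge C\sqrt{(\log p)/p}$.
\end{thm}

Our main result describes the whole kernel in the analytic case.

\begin{thm}\label{t3}
Let the data be analytic. On a neighborhood $\mathcal U$ of the diagonal of $X\times X$ there are a nonvanishing analytic section $\Psi$ of $L\boxtimes L^*$, independent of $q$, and analytic sections $A_{q,r}$ of $E\boxtimes E^*$, such that
\[
\Psi(x,x)=1,\quad \log|\Psi(\exp_xv,x)|=-\tfrac\pi2\omega(v,Jv)+O(|v|^3),\quad A_{q,r}(x,x)=b_{q,r}(x),
\]
and, for all $r,l,N\in\bN$ and $p\ge1$,
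\begin{gather}
|A_{q,r}|_{\cC^l(\mathcal U)}\le C^{r+l+1}r!\,l!,\label{acoef}\\
\Big|p^{-n}\Psi^{-p}P_{q,p}-\sum_{r<N}A_{q,r}p^{-r}\Big|_{\cC^l(\mathcal U)}\le C_l^{N+1}N!\,p^{-N}.\label{arem}
\end{gather}
In particular, for small $\var>0$,
\[
P_{q,p}=p^n\Psi^p\Big(\sum_{r\le\var p}A_{q,r}p^{-r}+O(e^{-cp})\Big)\ \text{ on }\mathcal U,\qquad P_{q,p}=O(e^{-cp})\ \text{ outside }\mathcal U .
\]
\end{thm}

The next result shows that \eqref{coef}, \eqref{rem} and \eqref{off} are optimal up to the constants. It also shows that Theorem \ref{t3} fails for $G^s$ data when $s>1$.

\begin{thm}\label{t4}
For each $s\ge1$ there are $G^s$ data on the flat torus $\bC/(\bZ+\sqrt{-1}\bZ)$ and constants $C,c>0$ such that, for all $q,r\in\bN$, all $y\in[0,\frac12]$ and all large $p$,
\begin{gather}
(-1)^rb_{q,r}(0)\ge c^{r+1}r!^{2s-1},\label{low1}\\
|P_{q,p}(\sqrt{-1}y,0)|\ge c\,p\exp\big(-C\min\{py^2,\ p^{\frac s{2s-1}}y\}\big).\label{low2}
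\end{gather}
\end{thm}

For the Bergman kernel of a positive holomorphic line bundle, Theorem \ref{t3} is the theorem of \cite{RSV,De}, the exponent $2s-1$ and its optimality appear in \cite{XX}, and the two parts of Theorem \ref{t2} are in \cite{HX18} and \cite{Chr13a}. The rate in part (ii) cannot be improved \cite{Chr03}. Here $J$ need not be integrable, $\mathbf J$ may differ from $J$, and $E$, $\Phi$, $q$ are arbitrary. For $s>1$ we do not construct a Gevrey phase; the expansion near the diagonal is then given, in rescaled form, by Theorem \ref{near}.

We use the rescaling and the formal resolvent of \cite{MM08}, but in Darboux coordinates instead of normal coordinates. The connection of $L$ is then exactly the model connection. The $r$-th Taylor coefficient of the rescaled operator contains at most $r$ factors $Z$, together with two covariant derivatives which the model resolvent absorbs. This produces the sharp growth. For Theorem \ref{t3} we first construct the phase as a formal series. We then show, by a Borel transform and the implicit function theorem, that the growth estimate forces it to converge.

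Some ingredients are adapted from earlier work. The normal form of Section \ref{s12} is a partial Birkhoff normal form, of the kind used for magnetic wells in \cite{RV,Mo}. The iteration of a local decay estimate and the treatment of smooth data by polynomial approximation follow Christ \cite{Chr13a}. Translation invariant weights, which we use for Theorem \ref{t4}, were used for decay questions in \cite{Chr13b}.

Section \ref{s1} contains the proofs of Theorems \ref{t1} and \ref{t2}. Theorem \ref{t3} is proved in Section \ref{s2}, and Theorem \ref{t4} in Section \ref{s3}. We always take $p$ large, since finitely many values of $p$ can be absorbed in the constants.

\section{Generalized Bergman kernels in Gevrey classes}\label{s1}

In Sections \ref{s11}--\ref{s13} we construct and estimate the formal expansion. In Sections \ref{s14} and \ref{s15} we compare it with the true kernel. The last two subsections prove Theorems \ref{t1} and \ref{t2}.

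\subsection{Rescaling in Darboux coordinates}\label{s11}
The class $G^s$ is stable under composition, inversion and the solution of ordinary differential equations \cite{Ko79,Ko80}. So Moser's proof of the Darboux theorem and the Poincar\'e lemma give $G^s$ coordinates in $\bR^{2n}\simeq\bC^n$ and a unit $G^s$ frame of $L$ in which
\begin{equation}\label{gauge}
\nabla^L=d+\tfrac12\sum_j(z_j\,d\bar z_j-\bar z_j\,dz_j).
\end{equation}
Fix a finite atlas of such charts, with unitary $G^s$ frames of $E$. The form \eqref{gauge} is preserved by linear symplectic maps, and by translations if the frame of $L$ is multiplied by the exponential of an imaginary linear form. Thus each $x_0\in X$ is the center of a chart satisfying \eqref{gauge}, of radius $r_0$ independent of $x_0$, in which $g^{TX}_{x_0}=\sum_j\frac2{a_j}|dz_j|^2$. The linear maps involved and their inverses are bounded, so all estimates below are uniform in $x_0$.

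Write $dv_X=\kappa\,dx$ and $t=p^{-1/2}$. The map $\sigma\mapsto t^n(\kappa^{1/2}\sigma)(tZ)$ is an isometry into $L^2(\bR^{2n},E_{x_0})$, whose norm we denote by $\|\cdot\|$. It transforms $p^{-1}\Delta_{p,\Phi}$ into the formally self-adjoint operator
\begin{equation}\label{Lt}
\cL_t=-\nabla_i\,g^{ij}(tZ)\nabla_j-\tau(tZ)+t\,v^j(tZ)\nabla_j+t^2v^0(tZ).
\end{equation}
Here $\nabla$ is the connection \eqref{gauge} in the variable $Z$, and $v^j,v^0$ are matrix functions independent of $t$. For some $K$, each $f\in\{g^{ij},\tau,v^j,v^0\}$ satisfies
\begin{equation}\label{K}
|\partial^\alpha f(x)|\le K^{|\alpha|+1}\alpha!\,|\alpha|!^{s-1},\qquad |x|\le r_0 .
\end{equation}
The kernel of $(p^{-1}\Delta_{p,\Phi})^qP_{\mH_p}$ becomes
\[
\mP_{q,t}(Z,Z')=p^{-n-q}\kappa^{1/2}(tZ)P_{q,p}(tZ,tZ')\kappa^{1/2}(tZ').
\]
Let $\sum_{r\ge0}t^r\mO_r$ be the Taylor series of \eqref{Lt}, with $\mO_0=\cL_0$. Denoting homogeneous Taylor components by a subscript, we have
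\begin{equation}\label{Or}
\mO_r=-\nabla_i\,g^{ij}_r(Z)\nabla_j-\tau_r(Z)+v^j_{r-1}(Z)\nabla_j+v^0_{r-2}(Z).
\end{equation}

Let $z$ be the complex coordinate of $Z$, so that $|z|=|Z|$. Set
\[
b_j=\tfrac{\partial}{\partial\bar z_j}+\tfrac12z_j,\qquad \bar b_j=\tfrac{\partial}{\partial z_j}+\tfrac12\bar z_j .
\]
Then $[b_j,b_j^*]=[\bar b_j,\bar b_j^*]=1$, all other commutators among these operators and their adjoints vanish, and $z_j=b_j+\bar b_j^*$. The $\nabla_i$ are linear combinations of the $b_j$ and $b_j^*$, and
\[
\cL_0=2\sum_ja_jb_j^*b_j .
\]
The orthogonal projection $P^N$ onto the kernel of $\cL_0$ is given by
\[
P^N(Z,Z')=\pi^{-n}\exp\big(z\cdot\bar z'-\tfrac12|z|^2-\tfrac12|z'|^2\big).
\]
The harmonic oscillator $\mN=\sum_j(b_j^*b_j+\bar b_j^*\bar b_j)=\frac12\sum_i(Z_i^2-\partial_i^2)-n$ commutes with $\cL_0$. Its spectral space $V_m$ for $[0,m]$ consists of the polynomials of degree $\le m$ times $e^{-|Z|^2/2}$. We shall use that
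\begin{equation}\label{ladder}
Z_i,\ \partial_i:V_m\to V_{m+1}\quad\text{have norm at most }\sqrt{2(m+1)}.
\end{equation}

Let $\delta$ be the positively oriented circle $|\lambda|=\mu_0$. For $\lambda\in\delta$ define operators on $V=\bigcup_mV_m$ by
\begin{equation}\label{fr}
f_0=(\lambda-\cL_0)^{-1},\qquad f_r=f_0\sum_{j=1}^r\mO_jf_{r-j},\qquad F_{q,r}=\frac1{2\pi\sqrt{-1}}\int_\delta\lambda^qf_r(\lambda)\,d\lambda .
\end{equation}
Thus $\sum t^rf_r$ is the inverse of $\lambda-\sum t^r\mO_r$ in $\End(V)[[t]]$.

\subsection{A normal form for the formal projection}\label{s12}
Consider differential operators with polynomial matrix coefficients, filtered by their total degree in $(Z,\partial)$. Let $\cW_r$ be the space of those which have the parity of $r$ and are the sum of a scalar operator of degree $\le r+2$ and an operator of degree $\le r$. Then $\mO_r\in\cW_r$. Also $[\cW_r,\cW_{r'}]\subset\cW_{r+r'}$, because a commutator with a scalar operator lowers the total degree by two.

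\begin{prop}\label{nf}
There are series $T=\sum_{r\ge1}t^rT_r$ and $Y=\sum_{r\ge1}t^rY_r$, with $T_r,Y_r\in\cW_r$ and $Y_r$ a polynomial in $\bar b^*,\bar b$ alone, such that
\begin{equation}\label{nfe}
\sum_rt^rF_{q,r}=e^{T}\,Y^qP^N\,e^{-T}.
\end{equation}
Hence $F_{q,r}$ has the kernel $J_{q,r}(Z,Z')P^N(Z,Z')$, where $J_{q,r}$ is a polynomial of degree $\le3r$ with the parity of $r$.
\end{prop}

\begin{proof}
Each element of $\cW_r$ is uniquely a sum of terms $b^{*\alpha}Y_{\alpha\beta}(\bar b^*,\bar b)\,b^\beta$, each belonging to $\cW_r$. The operator $\ad\cL_0$ multiplies such a term by $2a\cdot(\alpha-\beta)$. So the terms with exactly one of $\alpha,\beta$ equal to $0$ lie in $[\cL_0,\cW_r]$. All the other terms commute with $P^N$, since $b_jP^N=P^Nb_j^*=0$.

The coefficient of $t^r$ in $\cL'=e^{-T}(\sum t^j\mO_j)e^T$ is $[\cL_0,T_r]$ plus an element of $\cW_r$ determined by $T_1,\dots,T_{r-1}$. We can therefore choose the $T_r$ successively so that $\cL'$ contains no term of the first kind. Then $\cL'$ commutes with $P^N$, and $\cL'P^N=YP^N$, where $Y$ collects the terms with $\alpha=\beta=0$.

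Now $\sum t^rf_r=e^T(\lambda-\cL')^{-1}e^{-T}$. On the range of $1-P^N$, the coefficients of $(\lambda-\cL')^{-1}$ are holomorphic for $|\lambda|\le\mu_0$. On the range of $P^N$ this series equals $\sum_j\lambda^{-j-1}Y^j$. Integration over $\delta$ gives \eqref{nfe}. The last assertion follows because $r+2\le3r$ for $r\ge1$.
\end{proof}

\subsection{Estimate of $F_{q,r}$}\label{s13}
For $Z'\in\bC^{2n}$, let $\mO_r^{Z'}$ be obtained from \eqref{Or} by evaluating the Taylor components at $Z+Z'$. Define $f_r^{Z'}$ and $F_{q,r}^{Z'}$ from these operators by \eqref{fr}.

\begin{prop}\label{growth}
There is $C>0$ such that for all $r,m\in\bN$, $\lambda\in\delta$, $u\in V_m$ and $Z,Z'\in\bC^{2n}$, we have $f_r^{Z'}u\in V_{m+3r}$ and
\begin{align}
\|f_r^{Z'}u\|&\le C^{r+1}r!^{s-1}\big(\sqrt{m+r+1}+|Z'|\big)^r\|u\|,\label{fest}\\
|J_{q,r}(Z,Z')|&\le C^{r+1}r!^{s-1}\big(\sqrt{r+1}+|Z'|\big)^re^{|Z-Z'|^2/4}.\label{Jest}
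\end{align}
\end{prop}

\begin{proof}
Let $Q=(1+\cL_0)^{1/2}$, which preserves each $V_m$. The operators $\nabla_iQ^{-1}$, $Q^{-1}\nabla_i$ and $Qf_0Q$ are uniformly bounded. By \eqref{K}, \eqref{Or} and \eqref{ladder}, for $j\ge1$ the operator $Q^{-1}\mO_j^{Z'}Q^{-1}$ maps $V_m$ to $V_{m+3j}$ with norm at most $C^jj!^{s-1}(\sqrt{m+3j}+|Z'|)^j$. Now $f_r^{Z'}$ is the sum of at most $2^r$ products $f_0\mO^{Z'}_{j_1}f_0\cdots\mO^{Z'}_{j_l}f_0$ with $j_1+\dots+j_l=r$. Since $\prod j_i!\le r!$, we get \eqref{fest}.

For real $Z'$, the magnetic translation $u\mapsto e^{(z\cdot\bar z'-\bar z\cdot z')/2}u(Z-Z')$ commutes with $\nabla_i$ and $P^N$, and conjugates $\mO_r$ to $\mO_r^{Z'}$. Hence $F_{q,r}^{Z'}$ has the kernel
\[
J_{q,r}(W+Z',W'+Z')P^N(W,W').
\]
This identity is polynomial in $Z'$, so it holds for complex $Z'$ too.

Let $\Pi$ be the scalar kernel of the projection onto $V_{6r}$. Take $u=\Pi(\cdot,0)e$, with $e\in E_{x_0}$ a unit vector. Then $\|u\|\le C^{r+1}$, and $u$ is invariant under the rotations $w'\mapsto e^{\sqrt{-1}\theta}w'$. Since $\deg J_{q,r}\le3r$, the average of the above kernel over these rotations is, as a function of $W'$, a polynomial of degree $\le6r$ times $e^{-|W'|^2/2}$. Integrating it against $u$ therefore evaluates it at $W'=0$:
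\[
(F^{Z'}_{q,r}u)(W)=\pi^{-n}J_{q,r}(W+Z',Z')e^{-|W|^2/2}e .
\]
This function lies in $V_{3r}$, and its norm is bounded by \eqref{fest} with $m=6r$.

Finally, if $v=S(W)e^{-|W|^2/2}\in V_m$, then $|S(W)|\le C^{m+1}e^{|W|^2/4}\|v\|$ for all $W\in\bC^{2n}$. Indeed, the normalized Hermite polynomials satisfy $\sum_jH_j(x)\theta^j/\sqrt{j!}=\pi^{-1/4}e^{\sqrt2x\theta-\theta^2/2}$. Cauchy's inequality on $|\theta|=\sqrt{m+1}$ gives $|H_j(x)|\le C^{m+1}e^{|x|^2/4}$ for $j\le m$. This proves \eqref{Jest}.
\end{proof}

By \eqref{fest}, $f_r$ and $F_{q,r}$ extend continuously to the Schwartz space.

\subsection{Uniform estimates on large balls}\label{s14}
For an integer $k$ put
\[
R=\sqrt k,\qquad\varrho=t\,k^{s-1/2}.
\]
We assume that $k\ge k_0$ and $\varrho\le\var_0$, where $k_0$ is large and $\var_0$ is small. Note that $tR\le\varrho$, and that a fixed power of $k$ is at most $C^k$. Let $\bB(r)$ be the ball of radius $r$ about $0$ in $\bR^{2n}$, and $\|\cdot\|_r$ the $L^2$-norm on it. The two lemmas below apply to any formally self-adjoint operator \eqref{Lt} with the above $\cL_0$. Their constants depend on it only through $K$, $s$, $r_0$ and bounds for the $a_j$.

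The first lemma is the nested ball argument of \cite{MN}, with a large parameter.

\begin{lemma}\label{reg}
There is $M$ such that if $|\lambda|\le\mu_0$ and $(\lambda-\cL_t)w=0$ on $\bB(6R)$, then
$|\partial^\alpha w|\le M^kR^{|\alpha|}\|w\|_{6R}$ on $\bB(3R)$ for $|\alpha|\le k$.
\end{lemma}

\begin{proof}
We work in the variable $W=Z/R$, and put $D=k^{-1}\partial_W$. Then
$\mathscr D:=k^{-1}(\cL_t-\lambda)=\sum_{|\beta|\le2}e_\beta(W)D^\beta$
is uniformly elliptic on $\bB(6)$. For $|\gamma|\le2k$ and $f$ as in \eqref{K},
\[
|\partial_W^\gamma[f(tRW)]|\le K(2^{s-1}K\varrho)^{|\gamma|}\gamma!\le K\gamma! .
\]
Hence $|\partial^\gamma e_\beta|\le C^{|\gamma|+1}\gamma!$ for $|\gamma|<2k$. The interior elliptic estimate on balls of radius $1/k$ gives
\begin{equation}\label{int}
\sum_{|\beta|\le2}\|D^\beta v\|_r\le C\big(\|\mathscr Dv\|_{r+1/k}+\|v\|_{r+1/k}\big),\qquad r+1/k\le6 .
\end{equation}
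Let $\nu_j=\max_{|\alpha|\le j}\|D^\alpha w\|_{6-j/k}$ for $j\le2k$. Then $\nu_1\le C\nu_0$. Apply \eqref{int} to $v=D^\alpha w$ with $|\alpha|=j$, for which $\mathscr Dv=[\mathscr D,D^\alpha]w$. Leibniz's rule and the inequality $\binom jl l!\,k^{-l}\le2^l$ give
\[
\nu_{j+2}\le C\nu_{j+1}+\sum_{l=1}^jC^{l+1}\nu_{j+2-l}.
\]
By induction, $\nu_j\le C_1^j\nu_0$. Sobolev's inequality now gives $|\partial_W^\alpha w|\le C^kk^{|\alpha|}\nu_0$ on $\bB(3)$ for $|\alpha|\le k$. Returning to the variable $Z$ proves the lemma.
\end{proof}

Fix $\chi\in\cC_0^\infty(\bB(1))$, real and equal to $1$ on $\bB(1/2)$, and put $\chi_B(Z)=\chi(Z/(BR))$. The next lemma replaces the Dirac mass by a function on which the formal resolvent is accurate.

\begin{lemma}\label{test}
Given $M\ge1$, there are $B\ge6$, $k_0$ and $\var_0$ with the following property. For $k\ge k_0$ and $\varrho\le\var_0$ there is a real function $\phi\in\cC_0^\infty(\bB(R))$ such that, for $|Z'|\le2R$:

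{\rm(i)} If $|\partial^\alpha w|\le M^kR^{|\alpha|}$ on $\bB(3R)$ for $|\alpha|\le k$, then
\[
\Big|w(Z')-\int w(Z)\phi(Z-Z')\,dZ\Big|\le e^{-5k}.
\]

{\rm(ii)} If $e\in E_{x_0}$ is a unit vector, $u=\phi(\cdot-Z')e$, $\lambda\in\delta$ and $U(\lambda)=\sum_{r<k}t^rf_r(\lambda)u$, then
\[
\|(\lambda-\cL_t)\chi_BU(\lambda)-u\|\le e^{-5k}.
\]
\end{lemma}

\begin{proof}
By \cite[Theorem 1.4.2]{Ho}, there is a real $\eta_k\in\cC_0^\infty(\bB(1))$ with $\eta_k(0)=1$ and $|\partial^\alpha\eta_k|\le(Ck)^{|\alpha|}$ for $|\alpha|\le3k$. For a constant $A\ge1$, set
\[
\phi(W)=\eta_k(W/R)\,(2\pi)^{-2n}\int_{|\xi|\le AR}e^{\sqrt{-1}\,W\cdot\xi}\,d\xi .
\]
Let $v(W)=\eta_k(W/R)w(Z'+W)$. Its Fourier transform satisfies $|\hat v(\xi)|\le(CM)^kR^k|\xi|^{-k}$. By Fourier inversion, the error in (i) is at most $\int_{|\xi|>AR}|\hat v|\le(CM)^kA^{2n-k}$. We fix $A$ so that this is at most $e^{-5k}$ for $k\ge4n$. From now on $C$ may depend on $A$, but not on $B$.

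The function $u$ is supported in $\bB(3R)$, and $|\partial^\alpha u|\le C^kR^{|\alpha|}$ for $|\alpha|\le3k$. We claim that
\begin{equation}\label{mom}
\|(\mN+k)^lu\|\le C^kk^l\qquad\text{for }2l\le3k .
\end{equation}
Indeed, $(\mN+k)^l$ is a combination of $C^l$ words of length $2l$ in the letters $Z_i$, $\partial_i$, $R$. Apply Leibniz's rule to one word. A derivative falling on $u$ costs $R$. A derivative falling on one of the at most $3k$ letters $Z_i$ costs in total $Ck/R=CR$. This gives \eqref{mom}.

Decompose $u=\sum_mu_m$ into eigenfunctions of $\mN$. For $r<k$, $j\le k$ and $|\beta|\le2$, estimates \eqref{ladder}, \eqref{fest} and \eqref{mom} give
\begin{equation}\label{wt}
t^r\big\||Z|^j\nabla^\beta f_ru\big\|\le C^kt^rr!^{s-1}\sum_m(m+k)^{\frac{r+j+2}2}\|u_m\|\le C^k\varrho^rR^j .
\end{equation}
By \eqref{fr}, and since $\chi_Bu=u$,
\[
(\lambda-\cL_t)\chi_BU-u=-\chi_B\sum_{r<k}t^r\Big(\cL_t-\sum_{j<k-r}t^j\mO_j\Big)f_ru-[\cL_t,\chi_B]U .
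\]
Suppose that $B\var_0\le r_0$. By Taylor's formula and \eqref{K}, the operator in parentheses has order two in $\nabla$, and on $\bB(BR)$ its coefficients are bounded by $(Ctk^{s-1}(1+|Z|))^{k-r}$. So by \eqref{wt} the sum has norm at most $C^k\varrho^k$. The commutator has order one in $\nabla$, with bounded coefficients supported in $|Z|\ge BR/2$. By \eqref{wt} with $j=k$, it contributes at most $C^kB^{-k}$. It remains to choose $B$ large and then $\var_0$ small.
\end{proof}

\subsection{The expansion near the diagonal}\label{s15}

\begin{thm}\label{near}
Let $\var>0$ be small enough, and let $k=[(\var^2p)^{1/(2s-1)}]$. For all $\alpha,\alpha'$ there is $C$ such that, for $x_0\in X$ and $|Z|,|Z'|\le\sqrt k$,
\begin{equation}\label{neare}
\Big|\partial_Z^\alpha\partial_{Z'}^{\alpha'}\Big(\mP_{q,t}-\sum_{r<k}t^rF_{q,r}\Big)(Z,Z')\Big|\le Ce^{-k}.
\end{equation}
Moreover, $F_{q,r}=0$ for $r<2q$.
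\end{thm}

\begin{proof}
Here $\varrho\le\var$, and every power of $p$ is $e^{o(k)}$. Put $F=\sum_{r<k}t^rF_{q,r}$ and $\mathcal E=\mP_{q,t}-F$. We have
\[
\mP_{q,t}(Z,Z')=\sum_{i=1}^{d_p}(t^2\lambda_i)^qw_i(Z)\otimes w_i(Z')^*,
\]
where the $w_i$ are the rescaled normalized eigensections spanning $\mH_p$, and $|\lambda_i|\le C_L$. Lemma \ref{reg} applies to each $w_i$. By \eqref{Jest}, the entire function $F$ is bounded by $C^k$ for complex $|Z|,|Z'|\le4R$. By Cauchy's inequalities, its derivatives of order $j\le k$ are bounded by $C^kR^j$ on $\bB(3R)^2$. Choose $M$ so that Lemma \ref{test}(i) applies to the $w_i$ and to $F(Z,\cdot)$.

Let $u$ be as in Lemma \ref{test}(ii). Regard $u$ and $\chi_BU$ as sections on $X$. By \eqref{gap}, the resolvent of $p^{-1}\Delta_{p,\Phi}$ is uniformly bounded on $\delta$. Hence
\[
(\lambda-p^{-1}\Delta_{p,\Phi})^{-1}u=\chi_BU(\lambda)+O(e^{-5k})\quad\text{in }L^2 .
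\]
Multiplying by $\lambda^q$ and integrating over $\delta$ gives $\|\mP_{q,t}u-Fu\|_{2R}\le Ce^{-5k}$. By Lemma \ref{test}(i), we may replace $u$ by the Dirac mass at $Z'$, at the cost of a power of $p$. So the $L^2$-norm of $\mathcal E$ on $\bB(2R)^2$ is at most $e^{-4k}$.

On the same set, $|\mathcal E|_{\cC^{l'}}\le C^kR^{l'}$ for every fixed $l'$ and large $p$, with $C$ independent of $l'$. On unit balls in $\bR^{4n}$ we have the interpolation inequality
\[
|\mathcal E|_{\cC^l}\le C_{l,l'}\|\mathcal E\|_{L^2}^{1-\theta}|\mathcal E|_{\cC^{l'}}^\theta,\qquad\theta=\frac{l+2n}{l'+2n}.
\]
Taking $l'$ large gives \eqref{neare}.

Finally, \eqref{Jest} shows that for fixed $Z,Z'$ the terms of $F$ are dominated by a sequence which decreases geometrically for $r<k$. So \eqref{neare} yields an asymptotic expansion in $t$. By \eqref{MM},
\[
|P_{q,p}(x,y)|\le C_L^q\big(\Tr B_{0,p}(x)\Tr B_{0,p}(y)\big)^{1/2}=O(p^n).
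\]
Thus $\mP_{q,t}=O(t^{2q})$, and $F_{q,r}=0$ for $r<2q$.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}\label{s16}
We need an elementary fact. Let $\sigma\ge1$, $\eta>0$ and $|c_j|\le C_0C_1^jj!^\sigma$. Suppose that
\begin{equation}\label{sum}
\Big|g_p-\sum_{j<N_p}c_jp^{-j}\Big|\le C_0e^{-\eta p^{1/\sigma}},\qquad\eta p^{1/\sigma}\le N_p\le\Big(\frac p{2C_1}\Big)^{1/\sigma}.
\end{equation}
Then $|g_p-\sum_{j<N}c_jp^{-j}|\le C^{N+1}N!^\sigma p^{-N}$ for every $N$. To see this, note first that $e^{-\eta p^{1/\sigma}}\le(\sigma/\eta)^{\sigma N}N!^\sigma p^{-N}$. For $N\le j<N_p$, the bounds for $c_jp^{-j}$ decrease with ratio at most $1/2$. For $N_p\le j<N$, we have $j!^\sigma p^{-j}\le\eta^{-\sigma(N-j)}N!^\sigma p^{-N}$.

Put $J^\Delta_r(Z)=\pi^{-n}J_{q,r}(Z,Z)$. In the chart centered at $x_0$, Theorem \ref{near} gives
\begin{equation}\label{diag}
\partial^\alpha(\kappa\,p^{-n}B_{q,p})(0)=\sum_{r<k}t^{r-2q-|\alpha|}\,\partial^\alpha J_r^\Delta(0)+O(e^{-k/2}).
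\end{equation}
By \eqref{Jest} and Cauchy's inequality on the polydisc of radius $\sqrt{r+1}$,
\[
|\partial^\alpha J_r^\Delta(0)|\le\alpha!\,C^{r+1}r!^{s-1}(r+1)^{(r-|\alpha|)/2}.
\]
So \eqref{diag} is an asymptotic expansion, and we may compare it with \eqref{MM}. Only the terms with $r=2j+2q+|\alpha|$, $j\in\bN$, can be nonzero, and for these $\partial^\alpha J^\Delta_r(0)=\partial^\alpha(\kappa b_{q,j})(0)$. For such $r$ we have $(r+1)^{j+q}\le e^{r+1}(j+q)!$ and $r!\le C^{r+1}j!^2|\alpha|!$. Therefore
\[
|\partial^\alpha(\kappa b_{q,j})(0)|\le C^{j+|\alpha|+1}j!^{2s-1}|\alpha|!^s .
\]
Since $\kappa^{-1}$ is $G^s$ and $x_0$ is arbitrary, this proves \eqref{coef}. For small $\var$, \eqref{diag} is of the form \eqref{sum} with $\sigma=2s-1$, and \eqref{rem} follows. \qed

\subsection{Proof of Theorem \ref{t2}}\label{s17}
The main step is the following local estimate.

\begin{lemma}\label{mean}
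Assume one of the following:

{\rm(a)} the data are $G^s$, $k\ge k_0$ and $\varrho\le\var_0$;

{\rm(b)} the data are smooth, $k=\lceil\Lambda'\log p\rceil$, and $p$ is large in terms of $\Lambda'$.

\noindent There is $B$, independent of $k$, $p$ and $\Lambda'$, such that if $\lambda\in\delta$ and $(\lambda-\cL_t)w=0$ on $\bB(2BR)$, then $\|w\|_R\le e^{-3k}\|w\|_{2BR}$.
\end{lemma}

\begin{proof}
(a) Let $|Z'|\le R$ and let $u$ be as in Lemma \ref{test}. By Lemmas \ref{reg} and \ref{test}(i), $\langle w(Z'),e\rangle$ differs from $\langle w,u\rangle$ by at most $e^{-5k}\|w\|_{BR}$. Since $\cL_t$ is formally self-adjoint,
\[
\langle w,u\rangle=\big\langle w,\ u-(\bar\lambda-\cL_t)\chi_BU(\bar\lambda)\big\rangle ,
\]
which is also at most $e^{-5k}\|w\|_{BR}$ in absolute value. Hence
\begin{equation}\label{meana}
\|w\|_R\le e^{-4k}\|w\|_{BR}.
\end{equation}
Here we used the equation only on $\bB(BR)$.

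(b) Fix an integer $N>10\Lambda'+2$ and let $\wi\cL=\sum_{j<N}t^j\mO_j$. This operator is formally self-adjoint. It has the form \eqref{Lt}, with polynomial coefficients $\wi g^{ij},\wi\tau,\wi v^j,\wi v^0$. It also has the form \eqref{Lt} with the parameter $\sqrt t$ in place of $t$, and with the coefficients
\[
\wi g^{ij}(\sqrt t\,x),\qquad\wi\tau(\sqrt t\,x),\qquad\sqrt t\,\wi v^j(\sqrt t\,x),\qquad t\,\wi v^0(\sqrt t\,x).
\]
For large $p$ these satisfy \eqref{K} with $s=r_0=1$ and with $K$ independent of $N$. Since $\sqrt{tk}\to0$, the estimate \eqref{meana} holds for solutions of $(\lambda-\wi\cL)w=0$, with $B$ independent of $N$.

Normalize $\|w\|_{2BR}=1$. Let $f$ be $(\lambda-\wi\cL)w=(\cL_t-\wi\cL)w$ on $\bB(BR)$ and $0$ elsewhere. By Taylor's formula and the interior estimate as in \eqref{int}, $\|f\|\le C_N(tR)^NR^2\le e^{-5k}$.

The operator $\widehat\cL=\cL_0+\chi_{2B}(\wi\cL-\cL_0)\chi_{2B}$ equals $\wi\cL$ on $\bB(BR)$. With $Q=(1+\cL_0)^{1/2}$, the norm of $Q^{-1}(\widehat\cL-\cL_0)Q^{-1}$ is at most $C_NtR$, which tends to $0$. So a Neumann series solves $(\lambda-\widehat\cL)v=f$ on $\bR^{2n}$ with $\|v\|\le Ce^{-5k}$. Applying \eqref{meana} to $w-v$ finishes the proof.
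\end{proof}

Let $k$ be as in Lemma \ref{mean}. For $x\in X$, let $\Omega_x\subset X$ correspond to $\bB(R)$ in the rescaled chart centered at $x$. Let $\sigma$ be a section of norm one supported in $\Omega_y$. Put $w=(\lambda-p^{-1}\Delta_{p,\Phi})^{-1}\sigma$ and $m(x)=\|w\|_{L^2(\Omega_x)}$, so that $m\le C$.

The charts are uniformly bi-Lipschitz. Hence the ball $\bB(2BR)$ at $x$ is covered by a bounded number of sets $\Omega_{x'}$. By Lemma \ref{mean}, there is $C_0$, independent of $k$, such that with $\ell=C_0\sqrt{k/p}$,
\[
m(x)\le e^{-2k}\sup_{d(x',x)\le\ell}m(x')\qquad\text{whenever }d(x,y)\ge\ell .
\]
Iterating gives $m(x)\le Ce^{-\Theta}$ for $d(x,y)\ge\ell$, where $\Theta=k\,d(x,y)/\ell$. After integration over $\delta$, we find that $(\Delta_{p,\Phi})^qP_{\mH_p}$ has norm at most $Cp^qe^{-\Theta}$ from $L^2(\Omega_y)$ to $L^2(\Omega_x)$.

In the rescaled charts at $x$ and $y$, the kernel of this operator has $\cC^1$-norm $O(d_p)$ on $\bB(1)^2$, by elliptic regularity of the eigensections. Averaging it over balls of radius $e^{-\Theta/(2n+1)}$ gives
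\begin{equation}\label{far}
|P_{q,p}(x,y)|\le Cp^{2n+q}\exp\Big(-\frac{\sqrt{kp}\;d(x,y)}{(2n+1)C_0}\Big)\qquad\text{for }d(x,y)\ge C_0\sqrt{k/p}.
\end{equation}
In this range $\sqrt{kp}\,d(x,y)\ge C_0k$. Taking $k=\lceil\Lambda'\log p\rceil$ with $\Lambda'$ large proves (ii).

For (i), let $k$ be as in Theorem \ref{near}, and use the chart centered at $y$. If $x=tZ$ with $|Z|\le\sqrt k$, then Theorem \ref{near} and \eqref{Jest} give
\[
p^{-n}|P_{q,p}(x,y)|\le e^{-|Z|^2/4}\sum_{2q\le r<k}C^{r+1}r!^{s-1/2}t^{r-2q}+Cp^qe^{-k}\le Ce^{-|Z|^2/4}.
\]
All other points satisfy $d(x,y)\ge c\sqrt{k/p}$. For them we apply \eqref{far} with $[c'k]$ in place of $k$, where $c'>0$ is small. Since $\sqrt{kp}$ is comparable to $p^{s/(2s-1)}$, and powers of $p$ are $e^{o(k)}$, we obtain \eqref{off}. \qed

\section{The analytic case}\label{s2}

In this section $s=1$. We construct the phase and the amplitude formally in Section \ref{s21}, prove their convergence in Section \ref{s22}, and conclude in Section \ref{s23}.

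\subsection{The formal phase}\label{s21}
Put $h=t^2$ and $\zeta=(x,y)=(tZ,tZ')\in\bR^{4n}$. Let $\xi=tz$ and $\xi'=tz'$ be the complex coordinates of $x$ and $y$. Then
\[
P^N=\pi^{-n}e^{\psi_0(\zeta)/h},\qquad\psi_0=\xi\cdot\bar\xi'-\tfrac12|\xi|^2-\tfrac12|\xi'|^2 .
\]
Give the monomial $h^j\zeta^\alpha$, $j\in\bZ$, the \emph{weight} $2j+|\alpha|$, which is its order in $t$. We work with formal series whose weights are bounded below and which have finitely many terms of each weight. For example, $e^{\psi_1/h}$ is such a series if $\psi_1=O(|\zeta|^3)$.

\begin{prop}\label{wkb}
There are a scalar formal power series $\psi_1(\zeta)=O(|\zeta|^3)$, independent of $q$, and formal power series $\wi A_{q,i}(\zeta)$ with values in $\End(E_{x_0})$, such that
\begin{equation}\label{wkbe}
\sum_rt^{r+2q}J_{q,r}(\zeta/t)=e^{\psi_1(\zeta)/h}\sum_{i\ge0}h^i\wi A_{q,i}(\zeta).
\end{equation}
Moreover $\wi A_{0,0}(0)=\Id$. If $i$ is the least index with $\wi A_{q,i}\ne0$, then the series $\wi A_{q,i}(x,x)$ is not zero.
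\end{prop}

\begin{proof}
We use \eqref{nfe}. Since $\bar b^*=z-b$ and $\bar b=\bar z-b^*$, the operator $\bar b^{*\alpha}\bar b^\beta P^N=\bar b^{*\alpha}P^N\bar b^\beta$ has the kernel $z^\alpha\bar z'^\beta P^N(Z,Z')$. The coefficient of $t^r$ in $Y^q$ has degree $\le r+2q$ and the parity of $r$. Hence the kernel of $t^{2q}Y^qP^N$ is $\pi^{-n}e^{\psi_0/h}\mathbf a^0$, where
\[
\mathbf a^0=\sum_{i\ge0}h^i\mathbf a_i(\xi,\bar\xi')
\]
and each $\mathbf a_i$ is a formal power series in $\xi$ and $\bar\xi'$ alone. For $q=0$, $\mathbf a^0=\Id$.

On kernels, $\ad T_r$ acts as a differential operator in $(Z,Z')$ of degree $\le r+2$, with the parity of $r$ and with scalar terms in degree $r+2$. We have $t^rZ^\alpha\partial_Z^\beta=t^{r-|\alpha|-|\beta|}x^\alpha(h\partial_x)^\beta$, and similarly in $Z'$. Therefore $\ad T$ acts as
\[
\mT=h^{-1}\sum_{j\ge0}h^j\,\mT_j(\zeta,h\partial_\zeta),
\]
with the derivatives written on the right. The $\mT_j$ are formal power series, and $\mT_0$ is scalar and vanishes to order three. If $h\partial_\zeta$ is given weight one, every monomial of $\mT$ has weight at least one.

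Solve the Hamilton-Jacobi equation
\[
\partial_\nu\psi^\nu=\mT_0(\zeta,d\psi^\nu),\qquad\psi^0=\psi_0,
\]
degree by degree in $\zeta$. The part of degree $m$ of the right side involves only the parts of degree $<m$ of $\psi^\nu$, and it vanishes for $m\le2$. So there is a solution $\psi^\nu=\psi_0+O(|\zeta|^3)$ whose coefficients are polynomials in $\nu$.

Conjugation by $e^{\psi^\nu/h}$ replaces $h\partial_\zeta$ by $h\partial_\zeta+d\psi^\nu$. Hence
\[
e^{-\psi^\nu/h}(\partial_\nu-\mT)e^{\psi^\nu/h}=\partial_\nu-\mathcal B^\nu,\qquad\mathcal B^\nu=\sum_{j\ge0}h^j\mathcal B^\nu_j(\zeta,\partial_\zeta),
\]
because the term in $h^{-1}$ cancels by the choice of $\psi^\nu$. The operator $\mathcal B^\nu$ raises the weight by at least one. By induction on the weight, the equation $\partial_\nu\mathbf a^\nu=\mathcal B^\nu\mathbf a^\nu$ with initial value $\mathbf a^0$ has a unique solution, and this solution contains no negative power of $h$. By the same uniqueness,
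\[
e^{\nu\mT}\big(e^{\psi_0/h}\mathbf a^0\big)=e^{\psi^\nu/h}\mathbf a^\nu .
\]
Taking $\nu=1$ gives \eqref{wkbe}, with $\psi_1=\psi^1-\psi_0$.

Let $i$ be the least index with $\mathbf a_i\ne0$. Then $h^i$ is the lowest power of $h$ in $\mathbf a^\nu$, and its coefficient evolves by $\mathcal B_0^\nu$, which raises the degree in $\zeta$. So $\wi A_{q,i}$ and $\mathbf a_i$ have the same lowest homogeneous part. This part is a nonzero polynomial in $(\xi,\bar\xi')$, and such a polynomial does not vanish identically on $\xi=\xi'$.
\end{proof}

\subsection{Convergence}\label{s22}

\begin{prop}\label{conv}
The series $\psi_1$ and $\wi A_{q,i}$ converge on a complex neighborhood of $0$ independent of $i$, and there $|\wi A_{q,i}|\le C^{i+1}i!$.
\end{prop}

\begin{proof}
Write both sides of \eqref{wkbe} as $\sum_{j\in\bZ}h^j\Gamma_j(\zeta)$, with $\Gamma_j=\sum_\alpha\Gamma_{j,\alpha}\zeta^\alpha$. On the left side, $\Gamma_{j,\alpha}$ is the coefficient of $(Z,Z')^\alpha$ in $J_{q,r}$, where $r=2j+|\alpha|-2q$. Use \eqref{Jest} and Cauchy's inequality on the polydisc of radius $\sqrt{r+1}$. For $j\ge-1$ we get
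\[
|\Gamma_{j,\alpha}|\le C^{r+1}(r+1)^{j-q}\le C^{r+1}e^{r+1}(j+1)! .
\]
Consequently the Borel transform
\[
G_q(\zeta,\sigma)=\sum_{j\ge-1}\Gamma_j(\zeta)\frac{\sigma^{j+1}}{(j+1)!}
\]
is a convergent power series near the origin of $\bC^{4n}\times\bC$.

On the right side of \eqref{wkbe}, $\Gamma_j=\sum_{i\ge\max(j,0)}\wi A_{q,i}\,\psi_1^{i-j}/(i-j)!$. By the binomial formula, we have the identity of formal power series
\begin{equation}\label{borel}
G_q(\zeta,\sigma)=\sum_{i\ge0}\wi A_{q,i}(\zeta)\frac{(\sigma+\psi_1(\zeta))^{i+1}}{(i+1)!}.
\end{equation}
Thus $\sigma=-\psi_1(\zeta)$ is a formal solution of $\Tr G_0(\zeta,\sigma)=0$, and $\partial_\sigma\Tr G_0(0,0)=\operatorname{rk}E\ne0$. This equation has only one formal solution vanishing at $0$, and by the analytic implicit function theorem that solution converges. So $\psi_1$ converges.

By \eqref{borel}, $\wi A_{q,i}(\zeta)=(\partial_\sigma^{i+1}G_q)(\zeta,-\psi_1(\zeta))$. Cauchy's inequalities give the stated bound.
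\end{proof}

\subsection{Proof of Theorem \ref{t3}}\label{s23}
Let $k=[\var^2p]$ and $R=\sqrt k$. For $\mathbf Z\in\bC^{4n}$ with $|\mathbf Z|\le3R$, consider
\[
\Xi(\theta)=\exp\big(\theta^{-2}\psi_1(\theta\mathbf Z)\big)\sum_{i<k}\theta^{2i}\wi A_{q,i}(\theta\mathbf Z).
\]
By Proposition \ref{conv}, there are $\eta,C>0$, independent of $k$ and $\var$, such that $\Xi$ is holomorphic and bounded by $C^k$ for $|\theta|\le\eta/R$. Indeed, the exponent is $O(|\theta||\mathbf Z|^3)=O(k)$, and the sum is at most $\sum_{i<k}C^{i+1}i!\,(\eta^2/k)^i=O(1)$.

By \eqref{wkbe}, the Taylor polynomial of $\Xi$ of degree $<k+2q$ is $\sum_{r<k}\theta^{r+2q}J_{q,r}(\mathbf Z)$. At $\theta=t\le\var/R$, it differs from $\Xi(t)$ by at most $2C^k(\var/\eta)^k$. This is at most $e^{-k}$ if $\var$ is small. The derivatives in $\mathbf Z$ satisfy the same bound up to a constant, by Cauchy's inequalities.

Set, in our frames,
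\[
\Psi=e^{\psi_0+\psi_1},\qquad A_{q,j}=\pi^{-n}\kappa^{-1/2}(x)\kappa^{-1/2}(y)\wi A_{q,j+2q}\quad(j\ge-2q).
\]
Combining the last estimate with Theorem \ref{near}, we obtain, for $|x|,|y|\le\var/2$ and in every $\cC^l$-norm,
\[
p^{-n}P_{q,p}=\Psi^p\sum_{-2q\le j<k-2q}A_{q,j}p^{-j}+O(e^{-3k/4}).
\]
Choose a neighborhood $\mathcal U_{x_0}$ of $(x_0,x_0)$ on which $|\psi_0+\psi_1|\le\var^2/4$ and $A_{0,0}$ is invertible. There, again in every $\cC^l$-norm,
\begin{equation}\label{loc}
p^{-n}\Psi^{-p}P_{q,p}=\sum_{-2q\le j<k-2q}A_{q,j}p^{-j}+O(e^{-k/4}).
\end{equation}
We may assume that \eqref{loc} holds on $\mathcal U_{x_0}$ both for the given $q$ and for $q=0$.

For $q=0$, \eqref{loc} shows that $p^{-n}\Psi^{-p}P_{0,p}$ tends to an invertible limit at each point. If $\Psi'$ comes from another chart, then $(\Psi/\Psi')^p$ has a nonzero limit on the overlap, so $\Psi=\Psi'$. In the same way, \eqref{MM} gives $\Psi(x,x)=1$. The $A_{q,j}$ also agree on overlaps, being the coefficients of the asymptotic expansion \eqref{loc}. Hence $\Psi$ and the $A_{q,j}$ are analytic sections on a neighborhood of the diagonal.

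Comparing \eqref{loc} with \eqref{MM} on the diagonal, we get $A_{q,j}(x,x)=0$ for $j<0$ and $A_{q,j}(x,x)=b_{q,j}(x)$ for $j\ge0$. By the last assertion of Proposition \ref{wkb}, it follows that $A_{q,j}\equiv0$ for $j<0$.

Cover the diagonal by finitely many sets $\mathcal U_{x_0}$ and shrink their union slightly to obtain $\mathcal U$. Then \eqref{acoef} follows from Proposition \ref{conv}. For small $\var$, \eqref{loc} is of the form \eqref{sum} with $\sigma=1$, which gives \eqref{arem}. In the chart centered at $x_0$ we have $\log|\Psi(x,0)|=-\frac12|x|^2+O(|x|^3)$, and $|v|^2=\pi\omega(v,Jv)$ for the Euclidean norm of $v\in T_{x_0}X$. This is the stated expansion of $|\Psi|$. The estimate outside $\mathcal U$ follows from Theorem \ref{t2}. \qed

\section{Optimality of the estimates}\label{s3}

We prove Theorem \ref{t4}. In Section \ref{s31} we compute the kernel of an example as a sum of positive terms. The two lower bounds follow in Section \ref{s32}. In this section $i=\sqrt{-1}$.

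\subsection{A weighted theta kernel}\label{s31}
Let $X=\bC/(\bZ+i\bZ)$, with coordinate $x+iy$, the flat metric and $\omega=dx\wedge dy$. Sections of $L^p$ are the functions with $\sigma(x,y+1)=\sigma(x,y)$ and $\sigma(x+1,y)=e^{2\pi ipy}\sigma(x,y)$, and the connection is $d-2\pi ipx\,dy$. Put
\[
u(x)=\sum_{l\ge1}c_l\cos2\pi lx,\qquad c_l=c_0e^{-l^{1/s}},\qquad H=1-u,
\]
where $c_0>0$ is so small that $\sum_{l\ge1}c_l\le\frac12$. The function $H$ is $G^s$. Let $E$ be the trivial holomorphic line bundle with $|1|^2_{h^E}=H(x)$ and its Chern connection. Take $\Phi=1-iR^E(\partial_x,\partial_y)$.

By the Bochner-Kodaira formula, $\Delta_{p,\Phi}=2\bar\partial^*\bar\partial+1$. The $p$ holomorphic sections
\[
\theta_j=\sum_{m\equiv j\ (\mathrm{mod}\ p)}e^{2\pi imy}e^{-\pi p(x-m/p)^2},\qquad 0\le j<p,
\]
are orthogonal and have eigenvalue $1$. For large $p$ we have $d_p=p$, so they span $\mH_p$. Hence $P_{q,p}=P_{0,p}$ for all $q$.

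Let $D=-\frac1{8\pi}\partial_x^2$, which multiplies $e^{2\pi ilx}$ by $\pi l^2/2$, and let $H_p=e^{-D/p}H$. The operator $e^{-D/p}$ is convolution with $\sqrt{2p}\,e^{-2\pi px^2}$, so $\|\theta_j\|^2=(2p)^{-1/2}H_p(j/p)$. In the product $\theta_j(iy)\overline{\theta_j(0)}$, the pairs of indices $m\ne m'$ contribute $O(\sqrt p\,e^{-\pi p/2})$. Thus, in unit frames,
\[
P_{0,p}(iy,0)=H(0)\sqrt{2p}\sum_{m\in\bZ}\frac{e^{2\pi imy}e^{-2\pi m^2/p}}{H_p(m/p)}+O(pe^{-\pi p/2}).
\]
Write $1/H_p=\sum_{l\in\bZ}\gamma_le^{2\pi ilx}$. Poisson summation gives
\begin{equation}\label{theta}
P_{0,p}(iy,0)=p\,H(0)\sum_{l,\nu\in\bZ}\gamma_l\exp\Big(-\frac{\pi p}2\Big(y+\frac lp-\nu\Big)^2\Big)+O(pe^{-\pi p/2}).
\end{equation}
Now $1/H_p=\sum_{j\ge0}(e^{-D/p}u)^j$, and $u$ has nonnegative Fourier coefficients. Therefore all $\gamma_l$ are nonnegative, and
\begin{equation}\label{gam}
\gamma_0\ge1,\qquad\gamma_{\pm jl}\ge\big(\tfrac12c_le^{-\pi l^2/2p}\big)^j\quad(j,l\ge1).
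\end{equation}

\subsection{Proof of Theorem \ref{t4}}\label{s32}
For $0\le y\le\frac12$, the term $l=\nu=0$ of the sum in \eqref{theta} is at least $e^{-\pi py^2/2}\ge e^{-\pi p/8}$, so it dominates the error. Hence, for large $p$, $|P_{0,p}(iy,0)|$ is at least $p/4$ times any single term of the sum.

Let $l=\lceil p^{s/(2s-1)}\rceil$, so that $l^{1/s}\le Cl^2/p$ and $l^2/p\ge1$. If $py\le l$, then $py^2\le2p^{s/(2s-1)}y$, and the term just considered gives \eqref{low2}. If $py>l$, put $j=[py/l]\ge1$ and use the term with index $-jl$ and $\nu=0$. By \eqref{gam}, it is at least
\[
\big(\tfrac12c_le^{-\pi l^2/2p}\big)^je^{-\pi l^2/2p}\ge e^{-Cjl^2/p}\ge e^{-Cly}.
\]
This proves \eqref{low2}.

Now take $y=0$. The functions $1/H_p$ are bounded in $\cC^\infty$, so the terms with $\nu\ne0$ in \eqref{theta} contribute $O(p^{-\infty})$. Thus
\[
p^{-1}B_{q,p}(0)=H(0)\Big[e^{-D/p}\big(1-e^{-D/p}u\big)^{-1}\Big](0)+O(p^{-\infty}).
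\]
Expand in powers of $1/p$ and replace $1/p$ by $-h$. We obtain the identity of formal series
\[
\sum_r(-1)^rb_{q,r}(0)h^r=H(0)\sum_{j\ge0}\Big[e^{hD}\big(e^{hD}u\big)^j\Big](0).
\]
The sum over $j$ converges coefficientwise, because $|u|\le\frac12$. Functions with nonnegative Fourier coefficients are stable under products and under $D$. So every term on the right has nonnegative coefficients in $h$. Keeping only $j=1$, we get for $r\ge1$
\[
(-1)^rb_{q,r}(0)\ge H(0)\frac{((2D)^ru)(0)}{r!}\ge\frac1{2\,r!}\sum_{l\ge1}c_l(\pi l^2)^r .
\]
The term $l=\lceil r^s\rceil$ of the last sum is at least $c_0e^{-2r}\pi^rr!^{2s}$. Together with $b_{q,0}=1$, this proves \eqref{low1}. \qed

\end{document}
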